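\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^3}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[1]{\big[\!\big[#1\big]\!\big]}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Vlasov--Maxwell--Boltzmann in a rough random field]
{Existence and regularity for the cutoff Vlasov--Maxwell--Boltzmann system in a rough random field}
\author{Claude}
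\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional non-relativistic Vlasov--Maxwell--Boltzmann system with a cutoff collision kernel, such as hard spheres. For large data only Young measure solutions have been available, because no strong compactness is known for square integrable fields. We show that an arbitrarily weak external random field, white in time and of spatial H\"older exponent below $1/4$, removes this obstruction. First, we prove that it gives bounded renormalizations of the density positive Sobolev regularity in position and velocity, at the cost of the energy and entropy bounds alone. Second, we construct global renormalized martingale solutions for all data of finite mass, energy and entropy. Their defect measure is controlled by the entropy.
\end{abstract}

\subjclass[2020]{35Q20, 35Q83, 60H15, 60H50}
\keywords{Vlasov--Maxwell--Boltzmann system, renormalized solutions, kinetic measure, regularization by noise, Kraichnan model, averaging lemmas}

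\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the stochastically forced Vlasov--Maxwell--Boltzmann system
\begin{equation}\label{eq}
\begin{gathered}
\mathrm df+\big[v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_vf\big]\dd t+\nabla_vf\circ\mathrm d\mathbf W=Q(f)\dd t,\qquad x\in\T,\ v\in\R^3,\\
\partial_tE-\curl B=-j,\qquad \partial_tB+\curl E=0,\qquad \diver E=\rho-\bar\rho,\qquad \diver B=0 .
\end{gathered}
\end{equation}
Here $\rho=\int f\dd v$, $j=\int vf\dd v$, the constant $\bar\rho$ is a neutralizing background, and $Q$ is the Boltzmann operator with angular cutoff. The Gaussian field $\mathbf W(t,x)$ is Brownian in time, with spatial spectrum of order $|n|^{-3-2\alpha}$. Thus it is H\"older continuous in $x$ of every order below $\alpha$.

The system describes a dilute plasma subject to collisions, to its own electromagnetic field and to an external force. Random forces with power law spectra are a standard model for unresolved plasma turbulence \cite{Nastac}. We aim at global solutions under the physical bounds alone,
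\begin{equation}\label{data}
\begin{gathered}
f_0\ge0,\qquad \int f_0\,(1+|v|^2+|\log f_0|)\dd x\dd v<\infty,\qquad E_0,B_0\in L^2(\T),\\
\diver E_0=\rho_0-\bar\rho,\qquad\diver B_0=0 .
\end{gathered}
\end{equation}

Without noise, this is a well-known open problem. The theory of DiPerna and Lions treats the Boltzmann equation \cite{DLB} and the Vlasov--Maxwell system \cite{DLM} separately, but not their coupling. There are two difficulties. Firstly, $Q(f)$ is not known to be integrable, so the equation has to be written for nonlinear functions $\beta(f)$. Secondly, the Lorentz force is only square integrable, so the renormalization theory for transport equations \cite{DLT} does not apply. Velocity averaging gives compactness of the moments of an approximating sequence, but does not identify the weak limit of $\beta(f^N)$.

For this reason Lions \cite{Lions} introduced measure-valued solutions, in which $\beta(f)$ is replaced by its mean under a Young measure. Ars\'enio and Saint-Raymond \cite{AS1} constructed renormalized solutions with a defect measure, in the sense of Alexandre and Villani \cite{AV}, for \emph{non-cutoff} kernels. In that case grazing collisions regularize $f$ in $v$. A cutoff kernel has no such effect, and we refer to the preface and Chapter 4 of \cite{AS2} for a discussion of the resulting problem.

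We solve this problem in the presence of a rough random force of any positive intensity. The assumptions and the notion of solution are detailed in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let the collision kernel satisfy the DiPerna--Lions condition \eqref{kernel}, and let the noise satisfy \eqref{noise} with $0<\alpha<\frac14$. For all data as in \eqref{data}, system \eqref{eq} has a global renormalized martingale solution in the sense of Definition \ref{def:sol}. In particular, mass is conserved locally and the energy and entropy inequalities hold. Moreover,
\begin{equation}\label{mainreg}
\E\int_0^T\|\chi\,\beta(f)\|_{H^s(\T\times\R^3)}^2\dd t<\infty\qquad\text{for all }\ 0<s<\frac{1-4\alpha}5,
\end{equation}
all $T>0$, all $\chi\in C_c^\infty(\R^3_v)$ and all bounded admissible renormalizations $\beta$.
\end{thm}

We know of no earlier large-data existence theorem for the three-dimensional non-relativistic cutoff system, forced or not, in which the renormalized equation is satisfied by a function instead of a Young measure. The theorem does not cover $\mathbf W=0$: the bound \eqref{mainreg} degenerates as the noise is switched off. We also make no claim about uniqueness, or about optimality of the exponents.

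As in \cite{AV,AS1}, the renormalized equation contains a defect. Here it is described by a single nonnegative kinetic measure $\mu$, whose mass enters the entropy inequality. The defect represents dissipation through the cascade which the noise creates, and it cannot be removed from our construction.

\begin{prop}\label{prop:defect}
Let $Q=0$ and $f_0\ne0$. Assume that the image of Lebesgue measure under $f_0$ is absolutely continuous on $(0,\infty)$, as it is for a Maxwellian. Then, for every $T>0$, the kinetic measure of the solution constructed in Theorem \ref{thm:main} charges the time interval $[0,T]$ with positive probability.
\end{prop}

The main step is a linear estimate, Theorem \ref{thm:reg} below. Roughly speaking, it states that a bounded solution of
\[
\mathrm dg+v\cdot\nabla_xg\dd t+\nabla_vg\circ\mathrm d\mathbf W=(\diver_vG+h)\dd t,\qquad G\in L^2,\quad h\in L^1,
\]
belongs to $L^2_{\omega,t}H^s_{x,v}$. For $g=\beta(f)$, the Lorentz force goes into $G$, while the collisions and the defect go into $h$. No derivative of $E$ or $B$ is needed.

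Let us compare the proof with earlier work. Coghi and Maurelli \cite{CM} observed that rough Kraichnan noise makes a negative Sobolev norm dissipate a stronger norm, and used this for the two-dimensional Euler equations. Galeati, Grotto and Maurelli \cite{GGM} obtained positive regularity for passive scalars in this way; see also \cite{DGP,Rowan,GLP}. We use their idea, but our noise acts only in $v$ and is rough only in $x$. Consequently it yields only
\[
\nabla_vg\in L^2_{\omega,t,v}H^{-2\alpha}_x .
\]
We recover the $2\alpha$ lost derivatives from the free transport, by a commutator argument of the type used by Jabin, Lin and Tadmor \cite{JLT} for averaging lemmas (compare \cite{Bouchut}). Both steps start from the equation for the mean spectrum of $g$. For test particles in one dimension, that equation was derived and analyzed in the physics literature by Nastac et al.\ \cite{Nastac}.

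The threshold $\frac14$ has a simple heuristic explanation. The noise separates two particles at distance $\ell$ in a time $\tau\sim\ell^{2(1-\alpha)/3}$, and changes their relative velocity by $\ell^\alpha\tau^{1/2}$. A force of size one changes it by $\tau$. As $\ell\to0$, the noise dominates exactly when $\alpha<\frac14$.

Punshon-Smith and Smith \cite{PS} constructed renormalized martingale solutions of the Boltzmann equation with a spatially regular random force and no self-consistent field. Local well-posedness of the Vlasov--Poisson system in regular random fields is proved in \cite{BP}, and classical solutions of the unforced system \eqref{eq} near Maxwellians are constructed in \cite{Guo}. Kinetic measures go back to \cite{LPT}. To obtain compactness in $L^1$ we use the scheme of Gess and Hofmanov\'a \cite{GH} for degenerate SPDE: bounded truncations are estimated in a fractional Sobolev space, with the kinetic measure as a source, and the truncation is then removed by equi-integrability.

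Section \ref{sec:prelim} fixes the setting. Section \ref{sec:reg} contains the regularity estimate, and Section \ref{sec:ex} the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:defect}. A multiplier used in Section \ref{sec:reg} is constructed in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We set $\T=\R^3/2\pi\Z^3$, $X=\T\times\R^3$ and $Y=[0,\infty)\times X\times(0,\infty)$, with points $(t,x,v,z)$. Without subscripts, $\nabla$ and $\Delta$ act on $(x,v)$, and $\|\cdot\|$ is the $L^2$ norm. We write $\langle u,\varphi\rangle=\int_Xu\varphi$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For a real symmetric matrix $S$ and $w\in\mathbb C^3$, let $S[w]=\bar w\cdot Sw$. Inequalities between matrices are meant as quadratic forms.

The unitary Fourier transform on $X$ is $\hat g(\xi,\eta)$, with $(\xi,\eta)\in\Z^3\times\R^3$. If the multiplier $m(\xi,\eta)$ acts as convolution with a finite measure, $\|m\|_*$ denotes the total variation of that measure. It bounds $\sup|m|$ and the norm of $m(D)$ on $L^\infty$. By Poisson summation, for fixed $m_0\in C_c^\infty(\R^6)$,
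\begin{equation}\label{dilate}
\sup_{J,M>0}\|m_0(\cdot/J,\cdot/M)\|_*<\infty .
\end{equation}
Finally, $\zeta\in C_c^\infty(\R^3)$ is a radial function with $\ind_{|v|\le1}\le\zeta\le\ind_{|v|\le2}$, and $\zeta_L=\zeta(\cdot/L)$.

\subsection{Setting}
The collision operator is $Q=Q^+-Q^-$, where
\[
Q^+(f)=\int_{\R^3\times S^2}b\,f'f'_*\dd v_*\dd\sigma,\qquad Q^-(f)=\int_{\R^3\times S^2}b\,ff_*\dd v_*\dd\sigma .
\]
As usual, $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. The kernel $b=b(v-v_*,\sigma)\ge0$ depends only on $|v-v_*|$ and on the angle between $v-v_*$ and $\sigma$. We assume that, for every $L>0$,
\begin{equation}\label{kernel}
A_L(w):=\int_{|v|\le L}\int_{S^2}b(v-w,\sigma)\dd\sigma\dd v\quad\text{is locally bounded and $o(|w|^2)$ at infinity.}
\end{equation}
The maps $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$ and $(v,v_*,\sigma)\mapsto(v',v_*',\frac{v-v_*}{|v-v_*|})$ preserve Lebesgue measure, $b$ and $|v|^2+|v_*|^2$. We call them the collisional symmetries.

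Let $\mathsf e(p,q)=(p-q)\log(p/q)$, extended to $[0,\infty)^2$ by lower semicontinuity. Distinguishing $p\le Kq$ from $p>Kq$ gives
\begin{equation}\label{elem}
p\le Kq+\frac{\mathsf e(p,q)}{\log K},\qquad K>1 .
\end{equation}
The energy, the entropy and the entropy dissipation are
\[
\mathcal E=\frac12\int_X|v|^2f+\frac12\big(\|E\|^2+\|B\|^2\big),\qquad \mathcal H(f)=\int_Xf\log f,\qquad
\mathcal D(f)=\frac14\int b\,\mathsf e(f'f_*',ff_*),
\]
the last integral being over $(x,v,v_*,\sigma)$.

We turn to the noise. Let $\Pi$ be a continuous even map from $S^2$ to the nonnegative symmetric $3\times3$ matrices. We assume
\begin{equation}\label{noise}
\int_{S^2}\Pi(\theta)\dd\theta\ \text{ is positive definite},\qquad r(n):=|n|^{-3-2\alpha}\,\Pi(n/|n|),\quad n\in\Z^3\setminus\{0\},
\end{equation}
and put $r(0)=0$ and $R=\sum_nr(n)$. Let $(a_k)$ enumerate the fields $r(n)^{1/2}e_i\cos(n\cdot x)$ and $r(n)^{1/2}e_i\sin(n\cdot x)$, for $n\ne0$ and $i=1,2,3$. Then
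\[
\mathbf W(t,x)=\sum_ka_k(x)W_k(t),
\]
where the $W_k$ are independent Brownian motions. Since $\sum_k|a_k\cdot w|^2=R[w]$, the It\^o correction in \eqref{eq} is $\frac12R:\nabla_v^2f$. Adding the cosine and sine contributions, and using that $r$ is even, we find for every vector field $\Gamma\in L^2(X)$
\begin{equation}\label{qv}
\sum_k\big|\widehat{a_k\cdot\Gamma}(\xi,\eta)\big|^2=\sum_nr(n)\big[\hat\Gamma(\xi-n,\eta)\big].
\end{equation}
For a scalar symbol $m$ we define the matrix-valued symbols
\[
(r*m)(\xi,\eta)=\sum_nr(n)\,m(\xi+n,\eta),\qquad \mathcal Lm=r*m-mR .
\]

\subsection{Renormalized solutions}
We call $\beta\in C^2([0,\infty))$ \emph{admissible} if $\beta(0)=0$ and $(1+z)|\beta'|+(1+z)^2|\beta''|$ is bounded. Examples are $\log(1+z)$ and $z/(1+z)$. Every admissible $\beta$ satisfies $|\beta(z)-\beta(\tilde z)|\le C|z-\tilde z|^{1/2}$.

\begin{defin}[Kinetic measure]
A kinetic measure is a random nonnegative Radon measure $\mu$ on $Y$ such that, for every $t$, its restriction to times in $[0,t]$ is $\mathcal F_t$-measurable, and the mass $\mu_t$ of this restriction has finite expectation.
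\end{defin}

\begin{defin}[Renormalized martingale solution]\label{def:sol}
A solution consists of a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, independent $(\mathcal F_t)$-Brownian motions $(W_k)$, a kinetic measure $\mu$, and adapted processes $f\ge0$ and $(E,B)$. Their paths are weakly continuous in $L^1(X)$ and $L^2(\T)$ respectively, start from the given data, and have the following properties.
\begin{enumerate}
\item For all $T,L>0$,
\[
\E\sup_{t\le T}\Big(\mathcal E+\int_Xf(1+|\log f|)\Big)<\infty,
\]
and a.s.\ $Q^\pm(f)/(1+f)$ is integrable on $(0,T)\times\T\times\{|v|\le L\}$.
\item For all admissible $\beta$ and all $\varphi\in C_c^\infty(X)$, a.s.\ for a.e.\ $t$,
\begin{equation}\label{weak}
\begin{aligned}
\langle\beta(f(t)),\varphi\rangle={}&\langle\beta(f_0),\varphi\rangle
+\int_0^t\big\langle\beta(f),v\cdot\nabla_x\varphi+(E+v\times B)\cdot\nabla_v\varphi+\tfrac12R:\nabla_v^2\varphi\big\rangle\dd t'\\
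&+\int_0^t\langle\beta'(f)Q(f),\varphi\rangle\dd t'+\sum_k\int_0^t\langle\beta(f),a_k\cdot\nabla_v\varphi\rangle\dd W_k\\
&-\int_{[0,t]\times X\times(0,\infty)}\varphi\,z\beta''(z)\dd\mu .
\end{aligned}
\end{equation}
\item Almost surely, the Maxwell equations in \eqref{eq} and $\partial_t\rho+\diver j=0$ hold in distributions.
\item Almost surely, for all $t\ge0$,
\begin{gather}
\mathcal E(t)\le\mathcal E(0)+\frac t2\,\|f_0\|_{L^1}\tr R+\sum_k\int_0^t\!\int_{\T}j\cdot a_k\dd x\dd W_k,\label{energy}\\
\mathcal H(f(t))+\int_0^t\mathcal D(f)\dd t'+\mu_t\le\mathcal H(f_0).\label{entropy}
\end{gather}
\end{enumerate}
\end{defin}

\begin{rem}\label{rem:beta}
For concave $\beta$ the last term of \eqref{weak} is a nonnegative measure, as in \cite{AV,AS1}. It disappears as $\beta$ approaches the identity. To see this, fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $\beta_K$ by $\beta_K(0)=0$ and $\beta_K'(z)=\psi(K^{-1}\log(1+z))$. Then $\beta_K$ is admissible, and
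\begin{equation}\label{betaK}
|z\beta_K''(z)|\le C/K,\qquad 0\le z-\beta_K(z)\le z\,\ind_{\log(1+z)>K}.
\end{equation}
Hence $f$ solves \eqref{eq} in distributions whenever $Q^\pm(f)$ and $(|E|+|B|)f$ are locally integrable.
\end{rem}

\subsection{Examples}
Condition \eqref{kernel} holds for $b=|v-v_*|^\gamma b_0(\cos\vartheta)$ with $-3<\gamma<2$ and $b_0$ integrable on the sphere. This includes hard spheres and all cutoff inverse power laws. It also holds for $b=0$, in which case Theorem \ref{thm:main} gives solutions of the forced Vlasov--Maxwell system for data that need not be square integrable.

In \eqref{noise} one may take $\Pi(\theta)=\kappa\,\theta\otimes\theta$, with any $\kappa>0$. The external force is then the gradient of a random electrostatic potential. The choices $\Pi=\kappa\,\mathrm{Id}$ and $\Pi=\kappa(\mathrm{Id}-\theta\otimes\theta)$ are allowed too.

\section{Regularity}\label{sec:reg}

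Throughout this section $g$ is a predictable process in
\[
L^2(\Omega;C([0,T];L^2(X)))\cap L^2(\Omega\times(0,T);H^1(X)),\qquad |g|\le1,
\]
which solves, for some $\varepsilon\ge0$,
\begin{equation}\label{lin}
\mathrm dg+v\cdot\nabla_xg\dd t+\sum_ka_k\cdot(\nabla_vg-U)\dd W_k=\big[\tfrac12R:\nabla_v^2g+\varepsilon\Delta_xg+\diver_vG+h\big]\dd t .
\end{equation}
The sources $G,U,h$ are predictable. We assume that they and $g$ vanish outside a fixed bounded set of velocities, and that
\[
\Lambda:=\E\big(\|g(0)\|^2+\|g(T)\|^2\big)+\E\int_0^T\big(\|g\|^2+\varepsilon\|\nabla_xg\|^2+\|G\|^2+\|U\|^2+\|h\|_{L^1}\big)\dd t<\infty .
\]
The $H^1$ regularity only serves to justify the computations.

\begin{thm}\label{thm:reg}
Assume \eqref{noise} with $0<\alpha<\frac14$, and let $0<s<(1-4\alpha)/5$. Then
\[
\E\int_0^T\|g\|^2_{H^s(X)}\dd t\le C\Lambda,
\]
where $C$ depends only on $\alpha$, $\Pi$ and $s$.
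\end{thm}

\begin{proof}
We first derive a balance for the spectrum of $g$, and then test it with two multipliers. We abbreviate
\[
\av{\Phi}=\E\int_0^T\sum_{\xi\in\Z^3}\int_{\R^3}\Phi(t,\xi,\eta)\dd\eta\dd t .
\]

\subsection*{The spectral balance}
Let $m(\xi,\eta)$ be real, compactly supported and smooth in $\eta$. We claim that
\begin{equation}\label{balance}
\av{\big(\xi\cdot\nabla_\eta m-\mathcal Lm[\eta]\big)|\hat g|^2}\lesssim\|m\|_*\Lambda+\av{\big(|m|+|r*m|\big)\,|\eta|\,|\hat g|\,\big(|\hat G|+|\hat U|\big)} .
\end{equation}
Put $\Gamma=\nabla_vg-U$. Because the velocity support is bounded, \eqref{lin} may be tested with Fourier modes. For each $(\xi,\eta)$ this gives
\[
\mathrm d\hat g=\big[\xi\cdot\nabla_\eta\hat g-\tfrac12R[\eta]\hat g-\varepsilon|\xi|^2\hat g+i\eta\cdot\hat G+\hat h\big]\dd t-\sum_k\widehat{a_k\cdot\Gamma}\dd W_k .
\]
Apply It\^o's formula to $|\hat g|^2$ and take expectations. The stochastic integral has mean zero because $\hat g$ is bounded. Multiply by $m$, sum in $\xi$ and integrate in $\eta$. By \eqref{qv} and an integration by parts in $\eta$,
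\begin{align*}
\E\sum_\xi\int m|\hat g|^2\dd\eta\,\Big|_{t=0}^{t=T}
={}&-\av{\big(\xi\cdot\nabla_\eta m+mR[\eta]+2\varepsilon|\xi|^2m\big)|\hat g|^2}+\av{(r*m)[\hat\Gamma]}\\
&+2\operatorname{Re}\av{m\,\bar{\hat g}\,i\eta\cdot\hat G}+2\operatorname{Re}\,\E\int_0^T\langle m(D)g,h\rangle\dd t .
\end{align*}
Since $\hat\Gamma=i\eta\hat g-\hat U$,
\[
\big|(r*m)[\hat\Gamma]-mR[\eta]|\hat g|^2-\mathcal Lm[\eta]|\hat g|^2\big|\le|r*m|\big(2|\eta||\hat g||\hat U|+|\hat U|^2\big).
\]
The left-hand side of the identity, the term with $\varepsilon$ and the term with $|\hat U|^2$ are $O(\Lambda\sup|m|)$. The term with $h$ is $O(\Lambda\|m\|_*)$, because $|g|\le1$. This proves \eqref{balance}.

\subsection*{Regularity in $v$}
Lemma \ref{lem:V} provides a symbol $V=V(\xi)$ with
\[
0<V\lesssim\langle\xi\rangle^{-2\alpha},\qquad\|V\|_*<\infty,\qquad-\mathcal LV\ge c\langle\xi\rangle^{-4\alpha}\,\mathrm{Id}.
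\]
In particular $0\le r*V\le VR$, so $|r*V|\lesssim\langle\xi\rangle^{-2\alpha}$.

Apply \eqref{balance} to $m_\delta=V(\xi)\zeta(\delta\xi)\zeta(\delta\eta)$, for $0<\delta\le1$. By \eqref{dilate}, $\|m_\delta\|_*$ is bounded. As $\delta\to0$, we have $m_\delta\to V$, $r*m_\delta\to r*V$ and $\xi\cdot\nabla_\eta m_\delta\to0$ pointwise. All the integrands are dominated by a multiple of
\[
(1+|\xi|^2+|\eta|^2)|\hat g|^2+|\hat G|^2+|\hat U|^2,
\]
so we may pass to the limit. By the Cauchy--Schwarz inequality, the finite quantity $y=\av{\langle\xi\rangle^{-4\alpha}|\eta|^2|\hat g|^2}$ satisfies $y\lesssim\Lambda+\sqrt{y\Lambda}$. Therefore
\begin{equation}\label{vreg}
\av{\langle\xi\rangle^{-4\alpha}|\eta|^2|\hat g|^2}\lesssim\Lambda .
\end{equation}

\subsection*{Regularity in $x$}
For $J,M\ge1$ take
\[
m(\xi,\eta)=\zeta\Big(\frac\xi{2J}\Big)\,\zeta\Big(\frac\eta M\Big)\,\frac{\xi\cdot\eta}{JM}.
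\]
Then $\|m\|_*\lesssim1$ by \eqref{dilate}, and differentiation gives
\[
\xi\cdot\nabla_\eta m\ge\frac JM\,\ind_{J\le|\xi|\le2J,\ |\eta|\le M}-C\,\frac JM\,\ind_{|\xi|\le4J,\ |\eta|\ge M}.
\]
The symbols $m$, $r*m$ and $\mathcal Lm$ vanish for $|\eta|>2M$. Since $2\alpha<1$,
\[
|\mathcal Lm|\lesssim\sum_{n\ne0}|n|^{-3-2\alpha}\min\Big(1,\frac{|n|}J\Big)\lesssim J^{-2\alpha}.
\]
Hence \eqref{balance} yields
\[
\av{\ind_{J\le|\xi|\le2J,\ |\eta|\le M}|\hat g|^2}\lesssim\av{\ind_{|\xi|\le4J,\ |\eta|\ge M}|\hat g|^2}+\frac MJ\big(M^2J^{-2\alpha}+M\big)\Lambda .
\]
By \eqref{vreg}, the first term on the right is $O(J^{4\alpha}M^{-2}\Lambda)$. Adding it to both sides, we obtain
\[
\av{\ind_{J\le|\xi|\le2J}|\hat g|^2}\lesssim\big(J^{4\alpha}M^{-2}+M^3J^{-1-2\alpha}+M^2J^{-1}\big)\Lambda .
\]

\subsection*{Conclusion}
Choose $M=J^{(1+6\alpha)/5}$. The first two terms in the bracket then equal $J^{-2(1-4\alpha)/5}$, and the third equals $J^{-3(1-4\alpha)/5}$. Summing over dyadic $J$ gives $\av{\langle\xi\rangle^{2s}|\hat g|^2}\lesssim\Lambda$.

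Where $|\eta|\ge\langle\xi\rangle$, we have $|\eta|^{2s}\le|\eta|^{2-4\alpha}\le\langle\xi\rangle^{-4\alpha}|\eta|^2$. Thus everywhere
\[
|\eta|^{2s}\le\langle\xi\rangle^{2s}+\langle\xi\rangle^{-4\alpha}|\eta|^2,
\]
and \eqref{vreg} finishes the proof.
\end{proof}

\section{Existence}\label{sec:ex}

We approximate \eqref{eq} by parabolic problems that retain the energy and entropy laws and are driven by the same rough noise. Theorem \ref{thm:reg} then gives strong compactness. Unless indicated otherwise, constants may depend on $b$, $\alpha$, $\Pi$ and the data, but not on the approximation parameter $N\in\mathbb N$.

\subsection{Approximation}
For $f\ge0$ put $\Sigma=f+f_*+f'+f_*'$ and
\[
b_N=\frac{\min(b,N)\,\ind_{|v|^2+|v_*|^2\le N^2}}{1+\Sigma/N},\qquad
Q_N(f)=\int b_N\,(f'f_*'-ff_*)\dd v_*\dd\sigma .
\]
For signed $f$ we set $Q_N(f)=Q_N(f^+)$. Let $\mathcal D_N$ be defined as $\mathcal D$, with $b_N$ in place of $b$.

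The kernel $b_N$ is invariant under the collisional symmetries, so $Q_N$ conserves mass, momentum and energy. The expression $(f'f'_*-ff_*)/(1+\Sigma/N)$ is a Lipschitz function of its four nonnegative arguments. By the Cauchy--Schwarz inequality and the symmetries, $Q_N$ is therefore Lipschitz on $L^2(X)$, and $Q_N(0)=0$.

We truncate the force and the current by
\[
F^N=\tfrac12\curl_v\big(\zeta_N\,E^N\times v\big)+\zeta_N\,v\times B^N,\qquad j^N=\int\zeta_N\,v\,f^N\dd v .
\]
As $\zeta$ is radial and $\curl_v(E^N\times v)=2E^N$,
\begin{equation}\label{force}
\diver_vF^N=0,\qquad v\cdot F^N=\zeta_N\,v\cdot E^N,\qquad F^N=E^N+v\times B^N\ \text{ for }|v|\le N .
\end{equation}
Let $\pi_N$ be the projection onto the Fourier modes $|\xi|\le N$. We consider
\begin{equation}\label{approx}
\begin{gathered}
\begin{aligned}
\mathrm df^N+\big[\zeta_Nv\cdot\nabla_xf^N+F^N\cdot\nabla_vf^N\big]\dd t&+\sum_ka_k\cdot\nabla_vf^N\dd W_k\\
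&=\big[\tfrac12R:\nabla_v^2f^N+\tfrac1N\Delta f^N+Q_N(f^N)\big]\dd t,
\end{aligned}\\
\partial_tE^N=\curl B^N-\pi_Nj^N,\qquad\partial_tB^N=-\curl E^N,
\end{gathered}
\end{equation}
with data $f_0^N=\min(f_0,N)\ind_{|v|\le N}$ and $\pi_N(E_0,B_0)$. By dominated convergence, the mass, energy and entropy of these data converge to those of $(f_0,E_0,B_0)$.

\begin{lemma}\label{lem:approx}
System \eqref{approx} has a global adapted solution with $f^N\ge0$ and
\[
f^N\in L^2(\Omega;C([0,T];L^2(X)))\cap L^2(\Omega\times(0,T);H^1(X))\qquad\text{for all }T .
\]
If $\beta\in C^2(\R)$ has $\beta(0)=0$ and $\beta''$ bounded, then $u=\beta(f^N)$ satisfies in distributions
\begin{equation}\label{chain}
\begin{aligned}
\mathrm du+\big[\zeta_Nv\cdot\nabla_xu+\diver_v(F^Nu)\big]\dd t+\sum_ka_k\cdot\nabla_vu\dd W_k
&=\big[\tfrac12R:\nabla_v^2u+\tfrac1N\Delta u+S\big]\dd t,\\
S=\beta'(f^N)Q_N(f^N)&-\tfrac1N\beta''(f^N)|\nabla f^N|^2 .
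\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda>0$ be a Lipschitz constant of $Q_N$. Consider the adapted continuous $L^2(X)$-valued processes $\tilde f$ with $\|\tilde f(t)\|\le2e^{2\lambda t}\|f_0^N\|$ a.s. Given such an $\tilde f$, solve the finite-dimensional Maxwell equations with the current of $\tilde f$. The resulting force is adapted and bounded on $[0,T]$ by a deterministic constant.

Next solve the linear equation for $f$ with this force and the source $Q_N(\tilde f)$. Let $\mathcal A$ be its drift operator. By \eqref{force} and $\sum_k|a_k\cdot w|^2=R[w]$,
\[
2\langle\mathcal Au,u\rangle+\sum_k\|a_k\cdot\nabla_vu\|^2=-\tfrac2N\|\nabla u\|^2,\qquad u\in H^1(X).
\]
The variational theory for coercive equations with bounded coefficients \cite[Theorems 4.2.4, 4.2.5]{LR} gives a unique solution in the stated class, and It\^o's formula for $\|f\|^2$. The martingale term vanishes because $\langle a_k\cdot\nabla_vu,u\rangle=0$. Hence, pathwise,
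\[
\frac{\mathrm d}{\mathrm dt}\|f\|^2+\frac2N\|\nabla f\|^2=2\langle Q_N(\tilde f),f\rangle .
\]
It follows that $f$ obeys the same bound as $\tilde f$. For two inputs, the same identity and Young's inequality give
\[
\frac{\mathrm d}{\mathrm dt}\|f_1-f_2\|^2\le C_N\|F_1-F_2\|_{L^\infty}^2\|f_2\|^2+2\lambda\|\tilde f_1-\tilde f_2\|\,\|f_1-f_2\| .
\]
Since $\|(F_1-F_2)(t)\|_{L^\infty}\le C_N\int_0^t\|\tilde f_1-\tilde f_2\|$, we get $\|(f_1-f_2)(t)\|^2\le C_{N,T}\int_0^t\|\tilde f_1-\tilde f_2\|^2$. Thus an iterate of $\tilde f\mapsto f$ is a contraction in $L^\infty(\Omega;C([0,T];L^2))$. Its fixed point solves \eqref{approx}.

To obtain \eqref{chain}, mollify in $(x,v)$, apply It\^o's formula pointwise, and remove the mollification using $f^N\in L^2_{\omega,t}H^1$. The It\^o term $\frac12\beta''R[\nabla_vf^N]$ combines with $\frac12\beta'R:\nabla_v^2f^N$ to give $\frac12R:\nabla_v^2u$.

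Finally, take the convex function $\beta(z)=(z^-)^3/(1+z^-)$. Where $f^N\le0$ we have $Q_N(f^N)\ge0$, so $S\le0$. Testing \eqref{chain} with $\zeta_L$ and letting $L\to\infty$ gives $\int\beta(f^N)\le0$. Hence $f^N\ge0$.
\end{proof}

\subsection{Energy and entropy estimates}
Define the approximate kinetic measure by
\[
\int_Y\Phi\dd\mu^N=\frac1N\int_0^\infty\!\int_{\{f^N>0\}}\Phi(t,x,v,f^N)\,\frac{|\nabla f^N|^2}{f^N}\dd x\dd v\dd t .
\]
Since $\nabla f^N=0$ a.e.\ on $\{f^N=0\}$, the last term of $S$ equals $-\int z\beta''(z)\,\mu^N(\mathrm dz)$. We collect the physical quantities in
\[
Z_T^N=\sup_{t\le T}\Big(\mathcal E^N+\int_Xf^N(1+|\log f^N|)\Big)+\int_0^T\mathcal D_N(f^N)\dd t+\mu_T^N .
\]

\begin{lemma}\label{lem:bounds}
Almost surely, $\partial_t\rho^N+\diver j^N=\frac1N\Delta_x\rho^N$ and, for all $t$,
\begin{gather}
\mathcal E^N(t)=\mathcal E^N(0)+t\Big(\frac{\tr R}2+\frac3N\Big)\|f_0^N\|_{L^1}+\sum_k\int_0^t\langle f^N,v\cdot a_k\rangle\dd W_k,\label{energyN}\\
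\mathcal H(f^N(t))+\int_0^t\mathcal D_N(f^N)\dd t'+\mu_t^N\le\mathcal H(f_0^N).\label{entropyN}
\end{gather}
Moreover $\E(Z_T^N)^2\le C_T$, and
\begin{equation}\label{Qbound}
\int_0^T\!\int_{|v|\le L}\int\frac{b_N\big(f^Nf^N_*+f^{N\prime}f^{N\prime}_*\big)}{1+f^N}\dd v_*\dd\sigma\dd x\dd v\dd t\le C_{L,T}Z_T^N .
\end{equation}
\end{lemma}

\begin{proof}
We drop the superscript on $f$.

\emph{Step 1: Energy.} The weights $w_\delta=\langle v\rangle^2e^{-\delta\langle v\rangle}$ satisfy $|\nabla w_\delta|+|\nabla^2w_\delta|\le Cw_\delta$, uniformly in $\delta\in(0,1]$. Test \eqref{approx} with $w_\delta$. The force and collision terms have compact support in $v$ and are bounded by $C_{N,T}$. Doob's inequality and Gronwall's lemma bound $\E\sup_{t\le T}\langle f,w_\delta\rangle^2$ uniformly in $\delta$. Hence $\E\sup_{t\le T}\langle f,1+|v|^2\rangle^2<\infty$.

We may therefore test with functions of $x$ and with $|v|^2/2$, after a cutoff in $v$ that is then removed. The first choice gives the equation for $\rho^N$, and in particular conservation of mass. For the second, \eqref{force} shows that the work of $F^N$ is $\int E^N\cdot j^N$. This is also the rate of loss of field energy, since $\pi_NE^N=E^N$. This proves \eqref{energyN}. The martingale in \eqref{energyN} has quadratic variation at most $C\int_0^t\mathcal E^N$. Taking expectations, and then using Doob's inequality, we get $\E\sup_{t\le T}(\mathcal E^N)^2\le C_T$.

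\emph{Step 2: Entropy.} Use \eqref{chain} with $\beta_\delta(z)=(z+\delta)\log(z+\delta)-\delta\log\delta$ for $z\ge0$. This function is bounded by $C_\delta(z+z^2)$ in modulus, and decreases to $z\log z$ as $\delta\downarrow0$. Test with $\zeta_L$ and let $L\to\infty$. With $p=f+\delta$, the collisional symmetries give
\[
\int_X\beta_\delta(f(t))+\frac1N\int_0^t\!\int_X\frac{|\nabla f|^2}{p}+\frac14\int_0^t\!\int b_N(f'f_*'-ff_*)\log\frac{p'p_*'}{pp_*}=\int_X\beta_\delta(f_0^N).
\]
Now $|(p'p_*'-pp_*)-(f'f_*'-ff_*)|\le\delta\Sigma$ and $b_N\Sigma\le N^2\ind_{|v|^2+|v_*|^2\le N^2}$. The logarithm is at most $C(1+|\log\delta|+\Sigma)$ in modulus. So the collision integrand can be replaced by $b_N\mathsf e(p'p_*',pp_*)$, with an error tending to zero with $\delta$. Fatou's lemma gives \eqref{entropyN}.

Since $z\log^-z\le z|v|^2+Ce^{-|v|^2/2}$, it follows that $Z_T^N\le C(1+\sup_{t\le T}\mathcal E^N)$. This proves the moment bound.

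\emph{Step 3: Collisions.} We have $b_Nff_*/(1+f)\le bf_*$, and $A_L(v_*)\le C_L(1+|v_*|^2)$ by \eqref{kernel}. This bounds the loss part of \eqref{Qbound}. The gain part then follows from \eqref{elem} with $K=2$.
\end{proof}

\subsection{Compactness}
We now apply the result of Section \ref{sec:reg}. Fix $0<s<(1-4\alpha)/5$.

\begin{lemma}\label{lem:unif}
Let $\beta$ be admissible with $|\beta|\le1$, let $L\ge1$ and $N\ge2L$, and put $g^N=\zeta_L\beta(f^N)$. Then
\begin{equation}\label{unif}
\begin{aligned}
\E\int_0^T\|g^N\|_{H^s}^2\dd t\le C_{L,T}\bigg(1&+\E\int_{t\le T,\,|v|\le2L}z\big(|\beta''|+|\beta'|^2\big)\dd\mu^N\\
&+\E\int_0^T\!\int_{|v|\le2L}|\beta'(f^N)Q_N(f^N)|\bigg),
\end{aligned}
\end{equation}
with $C_{L,T}$ independent of $\beta$. For fixed $\beta$, the right-hand side is bounded uniformly in $N$, and the laws of $g^N$ are tight in $L^1((0,T)\times X)$.
\end{lemma}

\begin{proof}
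Multiply \eqref{chain} by $\zeta_L$. On the support of $\zeta_L$ we have $\zeta_N=1$. Hence $g^N$ solves \eqref{lin} with $\varepsilon=1/N$ and, for $u=\beta(f^N)$,
\begin{gather*}
U=u\nabla_v\zeta_L,\qquad G=-F^Ng^N-RU+\tfrac1N\zeta_L\nabla_vu,\\
h=\zeta_LS+uF^N\cdot\nabla_v\zeta_L+\tfrac12u\,R:\nabla_v^2\zeta_L-\tfrac1N\nabla_v\zeta_L\cdot\nabla_vu .
\end{gather*}
Since $|u|\le1$, the terms containing $F^N$ contribute at most $C_{L,T}(1+\E\sup_{t\le T}\mathcal E^N)$ to $\Lambda$. The terms containing $\nabla u$, including $\varepsilon\|\nabla_xg^N\|^2$, are controlled by
\[
\frac1N\int_0^T\!\int_{|v|\le2L}|\nabla u|^2=\int_{t\le T,\,|v|\le2L}z|\beta'(z)|^2\dd\mu^N .
\]
Together with the formula for $S$, this shows that $\Lambda$ is at most the right-hand side of \eqref{unif}. Theorem \ref{thm:reg} gives \eqref{unif}, and Lemma \ref{lem:bounds} gives the uniform bound.

Since $L^1(X)\subset H^{-4}(X)$, the drift in \eqref{lin} is bounded in $L^1(\Omega\times(0,T);H^{-4})$. The noise coefficient satisfies $\sum_k\|a_k\cdot(\nabla_vg^N-U)\|_{H^{-1}}^2\le C_L$. Consequently
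\[
\E\int_0^{T-\tau}\|g^N(t+\tau)-g^N(t)\|_{H^{-4}}\dd t\le C\sqrt\tau,\qquad0<\tau<T,
\]
and $\E\|g^N\|_{W^{1/4,1}(0,T;H^{-4})}\le C$. For functions supported in $|v|\le2L$, bounded sets of $L^1(0,T;H^s)\cap W^{1/4,1}(0,T;H^{-4})$ are relatively compact in $L^1(0,T;L^2)$ by \cite[Theorem 5]{Simon}. Markov's inequality gives tightness.
\end{proof}

\begin{prop}\label{prop:tight}
For every $T$, the laws of $f^N$ are tight in $L^1((0,T)\times X)$.
\end{prop}

\begin{proof}
For $K>1$ let $\gamma_K(z)=z/(1+z/K)$. Then
\[
0\le z-\gamma_K(z)=\frac{z^2}{K+z}\le\frac z{\sqrt K}+\frac{2z|\log z|}{\log K},
\]
so that
\[
\sup_N\E\|f^N-\zeta_L\gamma_K(f^N)\|_{L^1((0,T)\times X)}\le C_T\Big(\frac1{L^2}+\frac1{\sqrt K}+\frac1{\log K}\Big).
\]
For fixed $K$ and $L$, the laws of $\zeta_L\gamma_K(f^N)$ are tight. This follows from Lemma \ref{lem:unif} applied to $\gamma_K/K$; the finitely many $N<2L$ do not matter.

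Given $\delta>0$, we can therefore find compact sets $\mathcal K_i\subset L^1$ such that, for all $N$, the distance from $f^N$ to $\mathcal K_i$ exceeds $2^{-i}$ with probability at most $\delta2^{-i}$. The intersection over $i\ge1$ of the closed $2^{-i}$-neighborhoods of the $\mathcal K_i$ is closed and totally bounded, hence compact. It contains $f^N$ with probability at least $1-\delta$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Almost sure convergence.} The fields $(E^N,B^N)$ are bounded in $L^\infty(0,T;L^2)$ by $C(1+Z_T^N)$. Their time derivatives obey the same bound in $L^\infty(0,T;H^{-2})$, because $L^1(\T)\subset H^{-2}(\T)$. By the Arzel\`a--Ascoli theorem, their laws are tight in $C([0,T];H^{-1})$. The laws of $\mu^N$ are tight in the space $\mathcal M^+(Y)$ of nonnegative Radon measures with the vague topology. With Proposition \ref{prop:tight}, we conclude that the laws of
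\[
\big(f^N,(E^N,B^N),\mu^N,(W_k)_k,(Z_T^N)_{T\in\mathbb N}\big)
\]
are tight in the Polish space
\[
L^1_{loc}([0,\infty);L^1(X))\times C([0,\infty);H^{-1})\times\mathcal M^+(Y)\times C([0,\infty);\R^{\mathbb N})\times\R^{\mathbb N}.
\]

By the theorems of Prokhorov and Skorokhod, a subsequence has copies on another probability space that converge a.s. We keep the notation, write $W^N$ for the copies of the Brownian motions, and call the limit $(f,(E,B),\mu,W,(Z_T))$. Equality of laws preserves the weak forms of \eqref{approx} and \eqref{chain}, and the conclusions of Lemmas \ref{lem:bounds} and \ref{lem:unif}, with statements for all $t$ read for a.e.\ $t$; see \cite[Section 2.9]{BFH}.

Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the restrictions of $f,E,B,\mu,W$ to $[0,t)$. The increments of $W^N$ after time $t$ are independent of the corresponding restrictions at level $N$. This independence passes to the limit, so the $W_k$ are $(\mathcal F_t)$-Brownian motions. Backward time averages give a predictable representative of $f$.

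Almost surely $\sup_NZ_T^N<\infty$ for all $T$. Hence, almost surely,
\begin{equation}\label{conv}
\begin{gathered}
\langle v\rangle f^N\to\langle v\rangle f\ \text{ in }L^1((0,T)\times X),\qquad
\beta(f^N)\to\beta(f)\ \text{ in }L^2((0,T)\times X),\\
(E^N,B^N)\rightharpoonup(E,B)\ \text{ in }L^2((0,T)\times\T),
\end{gathered}
\end{equation}
for every admissible $\beta$.

\emph{Step 2: The collision term.} Fix $\omega$ in this almost sure event, and work on the set
\[
\mathcal O=\{(t,x,v,v_*,\sigma):t\le T,\ |v|\le L\}.
\]
The limit will be identified, so we may pass to a subsequence along which $f^N\to f$ a.e. By the collisional symmetries, $f^N_*$, $f^{N\prime}$ and $f_*^{N\prime}$ also converge a.e.\ on $\mathcal O$. Hence $b_N\to b$ a.e.

By \eqref{kernel}, \eqref{conv} and the bound on second moments,
\[
\|b\,(f_*^N-f_*)\|_{L^1(\mathcal O)}=\int_0^T\!\int_X|f^N-f|\,A_L\to0 .
\]
The loss integrand $\beta'(f^N)b_Nf^Nf^N_*$ is bounded in modulus by $C_\beta bf^N_*$. It therefore converges in $L^1(\mathcal O)$, by dominated convergence with convergent majorants.

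By \eqref{elem}, the gain integrand $I_N=\beta'(f^N)b_Nf^{N\prime}f_*^{N\prime}$ satisfies
\[
|I_N|\le C_\beta K\,bf_*^N+\frac{C_\beta}{\log K}\,b_N\,\mathsf e\big(f^{N\prime}f^{N\prime}_*,f^Nf_*^N\big).
\]
Truncate $I_N$ at the levels $\pm C_\beta Kbf_*^N$. The truncation converges in $L^1(\mathcal O)$, by the same argument as for the loss. It differs from $I_N$ by at most $4C_\beta Z_T^N/\log K$ in $L^1(\mathcal O)$. As $K$ is arbitrary, $(I_N)$ is Cauchy in $L^1(\mathcal O)$, and its limit is its a.e.\ limit. Thus
\[
\beta'(f^N)Q_N(f^N)\to\beta'(f)Q(f)\quad\text{in }L^1\big((0,T)\times\T\times\{|v|\le L\}\big).
\]
Taking $\beta=\log(1+z)$ also shows that $Q^\pm(f)/(1+f)$ is integrable on this set.

\emph{Step 3: The renormalized equation.} Test \eqref{chain} with $\varphi\in C_c^\infty(X)$. For large $N$, $\zeta_N=1$ on $\supp\varphi$. The linear terms converge by \eqref{conv}, and $\frac1N\langle\beta(f^N),\Delta\varphi\rangle\to0$. The Lorentz term converges, being the product of a strongly and a weakly convergent sequence in $L^2$. The collision term converges by Step 2.

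The function $z\beta''(z)$ vanishes at $0$ and at $\infty$, and $\mu_T^N$ is bounded. Hence the term with $\mu^N$ converges at every time that $\mu$ does not charge.

For the stochastic term we use \cite[Lemma 2.1]{DGT}, which states the following. If $W^N\to W$ locally uniformly in probability, and predictable integrands $\Phi^N$ converge to $\Phi$ in probability in $L^2(0,T;\ell^2)$, then $\int_0^\cdot\Phi^N\dd W^N\to\int_0^\cdot\Phi\dd W$ in probability in $L^2(0,T)$. It applies because
\[
\sum_k\langle\beta(f^N)-\beta(f),a_k\cdot\nabla_v\varphi\rangle^2\le C_\varphi\|\beta(f^N)-\beta(f)\|^2 .
\]
This proves \eqref{weak}.

\emph{Step 4: Continuity in time.} Take $\beta=\beta_K$ from Remark \ref{rem:beta}. Let $c_K(t)$ be the right-hand side of \eqref{weak} without its last term. This function is continuous, and $c_K(0)\to\langle f_0,\varphi\rangle$. By \eqref{betaK} and the bounds on $\mu_T$ and $\int f|\log f|$,
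\[
\operatorname*{ess\,sup}_{t\le T}|\langle f(t),\varphi\rangle-c_K(t)|\to0\quad\text{a.s.\ as }K\to\infty .
\]
So $\langle f,\varphi\rangle$ agrees a.e.\ with a continuous function starting from $\langle f_0,\varphi\rangle$. Apply this to a countable family of test functions that is dense in $C_0(X)$. By the Dunford--Pettis theorem, $f(t)$ lies for a.e.\ $t\le T$ in a weakly compact subset of $L^1(X)$, and on that set the family generates the weak topology. Hence $f$ has an adapted, weakly continuous representative with $f(0)=f_0$. The fields are weakly continuous in $L^2$, since they are bounded in $L^2$ and continuous in $H^{-1}$.

\emph{Step 5: The remaining properties.} By \eqref{conv}, $\rho^N\to\rho$ and $j^N\to j$ in $L^1$. This gives the two evolution equations for $(E,B)$ and the continuity equation. They imply that $\diver E-\rho$ and $\diver B$ are constant in time, so the constraints follow from \eqref{data}.

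The stochastic integral in \eqref{energyN} converges by the lemma quoted in Step 3 and the convergence of $\langle v\rangle f^N$. The energy is weakly lower semicontinuous, and so is $\mathcal H$ on sets with bounded second moments. Fatou's lemma handles $\mathcal D_N$, and the mass of $\mu$ over the times $[0,t)$ is at most $\liminf\mu_t^N$. Thus \eqref{energy} and \eqref{entropy} hold for a.e.\ $t$. Approaching any $t$ from the right and using Step 4, we obtain them for all $t$.

The moment bounds in Definition \ref{def:sol} follow from $\E(Z_T^N)^2\le C_T$ by lower semicontinuity and Fatou's lemma. In the same way, \eqref{unif} gives \eqref{mainreg}.
\end{proof}

\subsection{Nontriviality of the kinetic measure}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
Suppose that $\mu_T=0$ a.s. For $\beta\in C_c^\infty((0,\infty))$, take $\varphi=\zeta_L$ in \eqref{weak}. The magnetic term vanishes because $\zeta$ is radial. Since $\beta(f)^2\le Cf$, the electric term is bounded by
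\[
CL^{-1}\,L^{3/2}\,\|E\|\,\|\beta(f)\ind_{|v|\ge L}\|\le CL^{-1/2}\mathcal E .
\]
The terms due to the noise also vanish as $L\to\infty$. Hence $\int\beta(f(t))=\int\beta(f_0)$. Letting $\beta$ run through a suitable countable family, we see that for a.e.\ $(\omega,t)$ with $t\le T$, the functions $f(t)$ and $f_0$ have the same distribution on $(0,\infty)$.

Choose $\psi\in C_c^\infty((0,\infty))$ with $|\psi|\le1$ and $\psi(f_0)\ne0$, and set $\theta_\ell(z)=\psi(z)\sin(\ell z)$. For $\beta=\theta_\ell$, the integral against $\mu^N$ in \eqref{unif} is taken over a fixed compact subset of $Y$ on which $\mu$ vanishes. It therefore tends to zero a.s.\ as $N\to\infty$. It also tends to zero in expectation, because $\E(\mu_T^N)^2\le C_T$. As $Q_N=0$, we conclude that
\[
\sup_\ell\E\int_0^T\|\zeta_L\theta_\ell(f)\|_{H^s}^2\dd t\le C_{L,T}.
\]
By Fatou's lemma and Rellich's theorem, for a.e.\ $(\omega,t)$ a subsequence of $\zeta_L\theta_\ell(f(t))$ converges strongly in $L^2(X)$.

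On the other hand, the distribution of $f(t)$ is absolutely continuous on $(0,\infty)$. The Riemann--Lebesgue lemma therefore gives
\[
\zeta_L\theta_\ell(f(t))\rightharpoonup0,\qquad\|\zeta_L\theta_\ell(f(t))\|^2\to\tfrac12\|\zeta_L\psi(f(t))\|^2 .
\]
Thus $\zeta_L\psi(f(t))=0$ for every $L\in\mathbb N$. This contradicts $\|\psi(f(t))\|=\|\psi(f_0)\|>0$.
\end{proof}

\appendix

\section{A multiplier lemma}

The estimate \eqref{vreg} requires a strict supersolution for $\mathcal L$ on the whole lattice. An error at low frequencies $\xi$ would be multiplied by $|\eta|^2$ and could not be absorbed.

\begin{lemma}\label{lem:V}
Assume \eqref{noise} with $0<\alpha<\frac14$. There are $\xi_0\ge1$ and $c>0$ such that $V(\xi)=\max(|\xi|,\xi_0)^{-2\alpha}$ satisfies $\|V\|_*<\infty$ and
\[
\mathcal LV(\xi)\le-c\,\langle\xi\rangle^{-4\alpha}\,\mathrm{Id}\qquad\text{for all }\xi\in\Z^3 .
\]
\end{lemma}

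\begin{proof}
\emph{Step 1: One dimension.} For $0\le\gamma<1$ let
\[
I(\gamma)=\int_0^\infty\tau^{-1-2\alpha}\big((1+\tau)^{-\gamma}+|1-\tau|^{-\gamma}-2\big)\dd\tau .
\]
This function is finite and strictly convex, and $I(0)=0$. Up to a positive constant, $-I(\gamma)$ is the value at $1$ of $(-\Delta)^\alpha|\cdot|^{-\gamma}$ on $\R$. The Riesz kernel $|\cdot|^{2\alpha-1}$ is a multiple of the fundamental solution of this operator, so $I(1-2\alpha)=0$. Since $0<2\alpha<1-2\alpha$, we obtain $I(2\alpha)<0$.

\emph{Step 2: The continuum.} Let $e,\theta$ be unit vectors and $p=e\cdot\theta$. The quantity
\[
|e+\tau\theta|^{-2\alpha}+|e-\tau\theta|^{-2\alpha}=(1+\tau^2+2\tau p)^{-\alpha}+(1+\tau^2-2\tau p)^{-\alpha}
\]
is even and convex in $p\in[-1,1]$, and hence largest at $p=1$. Using polar coordinates and \eqref{noise}, we get for some $c_0>0$ and all $e$
\begin{align*}
\mathcal S(e)&:=\frac12\int_{\R^3}\frac{\Pi(y/|y|)}{|y|^{3+2\alpha}}\big(|e+y|^{-2\alpha}+|e-y|^{-2\alpha}-2\big)\dd y\\
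&\le\frac{I(2\alpha)}2\int_{S^2}\Pi\dd\theta\le-2c_0\,\mathrm{Id}.
\end{align*}

\emph{Step 3: High frequencies.} Let $V_0(\xi)=\max(|\xi|,1)^{-2\alpha}$ and $e=\xi/|\xi|$. As $r$ is even, $|\xi|^{4\alpha}\mathcal LV_0(\xi)$ is the Riemann sum of $\mathcal S(e)$ over the nonzero points of $|\xi|^{-1}\Z^3$, with $|e\pm y|$ replaced by $\max(|e\pm y|,|\xi|^{-1})$.

The summand is $O(|y|^{-1-2\alpha})$ near $0$, $O(\max(|y\mp e|,|\xi|^{-1})^{-2\alpha})$ near $\pm e$, and $O(|y|^{-3-2\alpha})$ at infinity. Small neighborhoods of these points therefore contribute little to both the sum and the integral, uniformly for large $\xi$. Outside them the integrand is uniformly continuous in $(e,y)$. Thus $|\xi|^{4\alpha}\mathcal LV_0(\xi)-\mathcal S(e)\to0$ as $|\xi|\to\infty$. Choose $\xi_0\ge1$ such that
\[
\mathcal LV_0(\xi)\le-c_0|\xi|^{-4\alpha}\,\mathrm{Id}\qquad\text{for }|\xi|\ge\xi_0 .
\]
At these points $V=V_0$, while $V\le V_0$ everywhere and $r\ge0$. Hence $\mathcal LV(\xi)\le\mathcal LV_0(\xi)$ for $|\xi|\ge\xi_0$.

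\emph{Step 4: Low frequencies.} If $|\xi|<\xi_0$, then $V$ is maximal at $\xi$, so every term of $\mathcal LV(\xi)$ is nonpositive. Keeping only the terms with $|n|\ge3\xi_0$ gives
\[
\mathcal LV(\xi)\le-(1-2^{-2\alpha})\,\xi_0^{-2\alpha}\sum_{|n|\ge3\xi_0}r(n).
\]
The last sum is positive definite, by \eqref{noise}, the continuity of $\Pi$ and the density of lattice directions in $S^2$.

\emph{Step 5: The kernel.} The Bessel kernel with symbol $\langle\xi\rangle^{-2\alpha}$ is integrable on $\R^3$, so its periodization is integrable on $\T$. The difference $V-\langle\xi\rangle^{-2\alpha}=O(\langle\xi\rangle^{-2-2\alpha})$ is square summable, and hence has a kernel in $L^2(\T)\subset L^1(\T)$. The kernel of $V$ on $X$ is the sum of these two kernels, tensored with a Dirac mass in $v$. Thus $\|V\|_*<\infty$.
\end{proof}

\end{document}
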